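\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rd}{\bR^d}
\newcommand{\rdd}{\bR^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Th}{\widehat{\mathcal{T}}^{\hbar}}
\newcommand{\Tu}{\widehat{\mathcal{T}}^{1}}
\newcommand{\Me}{\widehat{M}_{1/\eps}}
\newcommand{\St}{\widehat{S}_t}
\newcommand{\Ha}{\widehat{H}(t)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Gabor frames of Gaussian beams: a short proof]{A Short Proof of the
$L^2$ Bounds for Gabor Frames of Gaussian Beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

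\begin{abstract}
This note concerns the parametrices of arbitrary order for the semiclassical
Schr\"odinger equation which Berra, Bulai, Cordero and Nicola built from Gabor
frames and Gaussian beams. We give a short proof of their $L^2$ estimates, for
the same class of time-dependent Hamiltonians. The interaction between two
beams is never estimated. Instead, the sum over the lattice is taken apart by
the Cauchy--Schwarz inequality, one phase space coordinate at a time, and what
remains is a bound for the moments of a single beam.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with approximate solutions of the Cauchy problem
\begin{equation}\label{cauchy}
\begin{cases}
i\hbar\partial_t u=\Ha u\\
u(0)=f,
\end{cases}
\end{equation}
where $t\in[0,T]$, $f\in L^2(\rd)$, and $\Ha$ is the $\hbar$-Weyl operator of a
real Hamiltonian $H(t,X)$, $X=(x,p)\in\rdd$. We work in the semiclassical range
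$0<\hbar\le1$; any other bounded interval would only change the constants. Our
aim is a simpler proof of the main theorem of \cite{BBCN}.

\subsection{Overview of the literature}
When $f$ is a coherent state, \eqref{cauchy} is solved to any order in $\hbar$
by a Gaussian beam. This is due to Hagedorn \cite{Hag1,Hag3}; see \cite{CR} for
general Hamiltonians. Qian and Ying \cite{QY} treated general data by
decomposing them into wave packets. Berra, Bulai, Cordero and Nicola
\cite{BBCN}, using the $\hbar$-Gabor frames of de Gosson \cite{dG}, obtained
estimates of every order which do not depend on the number of beams.

The proof in \cite{BBCN} shows that the Gram matrices of the beams and of their
residuals decay off the diagonal, and then applies Young's inequality. The
decay comes from the continuity on the Schwartz space of metaplectic operators,
of pseudodifferential operators and of the short-time Fourier transform. The
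coefficients are controlled by a separate study of rescaled frames. Matrix or
kernel estimates are also used for the related superpositions in
\cite[Appendix B]{BHR} and \cite[Section 5.5]{LL}. We know of no other proof of
the theorem itself.

The proof below has three steps:
\begin{itemize}
\item an inequality for sums of phase space shifts, which is the
Cauchy--Schwarz inequality applied $2d$ times (Lemma \ref{sum});
\item a bound for the moments of one beam and of its residual, from the
commutation relations (Proposition \ref{beam});
\item Duhamel's inequality.
\end{itemize}
There is no Gram matrix, no decay estimate and no phase space transform. The
first step also bounds the Gabor coefficients, so the only fact needed about
frames is the expansion which defines a dual window.

\subsection{Notation and $\hbar$-Gabor frames}
We set $\eps=\hbar^{1/2}$ and $h=2\pi\hbar$, and write $\|\cdot\|$ and
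$\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\rd)$. The Weyl
quantization is
\begin{equation}\label{weyl}
\Op_\hbar[a]g(x)=(2\pi\hbar)^{-d}\iint e^{i(x-y)\cdot p/\hbar}\,
a\Big(\frac{x+y}{2},p\Big)g(y)\,dy\,dp .
\end{equation}
Thus $\Ha=\Op_\hbar[H(t,\cdot)]$. We abbreviate $\Op=\Op_1$. For
$z=(x_0,p_0)$ and $\lambda>0$ consider the unitary operators
\[
\Th(z)g(x)=e^{ip_0\cdot(x-x_0/2)/\hbar}g(x-x_0),\qquad
\widehat M_\lambda g(x)=\lambda^{d/2}g(\lambda x).
\]
They satisfy
\begin{equation}\label{scale}
\Th(z)\Me=\Me\Tu(z/\eps).
\end{equation}
The coherent states are $\phi^\hbar_z=\Th(z)\Me\phi_0$, where
$\phi_0(x)=\pi^{-d/4}e^{-|x|^2/2}$.

As in \cite{BBCN}, we are given a lattice
$\Lambda=\alpha\bZ^d\times\beta\bZ^d$, $\alpha,\beta>0$, for which
$\{\phi_z^\hbar:z\in h^{1/2}\Lambda\}$ is a frame, and a dual window
$\gamma^h=\widehat M_{h^{-1/2}}\gamma$, with $\gamma\in\cS(\rd)$ independent of
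$\hbar$. This means that every $f\in L^2(\rd)$ has the expansion
\begin{equation}\label{expansion}
f=\sum_{z\in h^{1/2}\Lambda}c_z(f)\,\phi_z^\hbar,\qquad
c_z(f)=\la f,\Th(z)\gamma^h\ra .
\end{equation}

\subsection{Main result}
The hypothesis on $H$ is that of \cite{BBCN}.

\medskip\noindent
{\bf Assumption (H).} {\it The real function $H$ is continuous on
$[0,T]\times\rdd$ and smooth in $X$, and $|\partial_X^\mu H|\le C_\mu$ on
$[0,T]\times\rdd$ whenever $|\mu|\ge2$.}
\medskip

By interpolation, all $X$-derivatives of $H$ are then continuous in $(t,X)$.
Let $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. For
$z\in\rdd$, let $z_t=(x_t,p_t)$ solve $\dot z_t=J\nabla H(t,z_t)$, $z_0=z$, and
put
\begin{gather*}
\delta(t,z)=\int_0^t\Big(\tfrac12(p_s\cdot\dot x_s-x_s\cdot\dot p_s)
-H(s,z_s)\Big)\,ds,\\
H^{(l)}(t,X)=\sum_{|\mu|=l}\frac{\partial_X^\mu H(t,z_t)}{\mu!}X^\mu .
\end{gather*}
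The matrix $S_t$ and the metaplectic operator $\St$ are the solutions of
\[
\dot S_t=J\nabla^2H(t,z_t)S_t,\qquad i\partial_t\St=\Op[H^{(2)}]\St
\]
which equal the identity at $t=0$. The polynomials $b_j(t,x)$ are defined by
$b_0=1$ and, for $j\ge1$, by
\begin{equation}\label{rec}
i\partial_t(b_j\phi_0)=\sum_{k=0}^{j-1}\Op\big[H^{(j-k+2)}(t,S_tX)\big](b_k\phi_0),
\qquad b_j(0,\cdot)=0 .
\end{equation}
All these objects depend on $z$ but not on $\hbar$. Setting
\[
W_z(t)=e^{i\delta(t,z)/\hbar}\,\Th(z_t)\Me,\qquad v_j(t)=\St(b_j\phi_0),
\]
the Gaussian beam and the parametrix of order $N\ge0$ are
\[
\phi_z^{\hbar,N}(t)=W_z(t)\sum_{j=0}^N\eps^jv_j(t),\qquad
U^{(N)}(t)f=\sum_{z\in h^{1/2}\Lambda}c_z(f)\,\phi_z^{\hbar,N}(t).
\]
The following is \cite[Theorem 1.1]{BBCN}.

\begin{theorem}\label{main}
Let {\bf Assumption (H)} hold, and let $U(t)$ be the exact propagator of
\eqref{cauchy}. There is a constant $C$ such that, for all $f\in L^2(\rd)$,
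$t\in[0,T]$ and $0<\hbar\le1$,
\begin{align}
\|U^{(N)}(t)f\|&\le C\|f\|,\label{m1}\\
\|(i\hbar\partial_t-\Ha)U^{(N)}(t)f\|&\le C\hbar^{(N+3)/2}\|f\|,\label{m2}\\
\|U^{(N)}(t)f-U(t)f\|&\le Ct\,\hbar^{(N+1)/2}\|f\|.\label{m3}
\end{align}
\end{theorem}

The proof also shows that $C$ depends only on $T,d,N,\Lambda,\gamma$ and the
$C_\mu$ with $2\le|\mu|\le N+3d+5$. It covers the nonlinear parametrices of
\cite{BBCN} as well; see Remark \ref{nonlinear}.

Several ingredients are classical. The one-variable inequality \eqref{one} is
the type of almost orthogonality used by Coifman and Meyer \cite{CM} for the
Calder\'on--Vaillancourt theorem, and products of first order weights appear in
Hwang's proof \cite{Hw} of that theorem. Bounds like that of Lemma \ref{sum}
are familiar for time-frequency molecules \cite[Section 3]{GOR}. Lemma
\ref{psdo} is a quantitative form of the continuity of Weyl operators on
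$\cS(\rd)$. The change of frame \eqref{moving} is standard \cite{CR}, and the
use of the separation of trajectories and of Duhamel's formula follows
\cite{BBCN}. Our contribution is the reduction to a single beam by iterating
\eqref{one} over noncommuting position and momentum operators.

\section{Preliminaries and phase space tools}

\subsection{The two propagators}
We take for granted only the defining properties of the operators $\St$ and
$U(t)$ which occur in the statement.

The operator $\St$ is unitary. For $g\in\cS(\rd)$ the curve $\St g$ belongs to
$C^1([0,T];\cS(\rd))$, and for polynomials $a$,
\begin{equation}\label{cov}
\Op[a]\,\St=\St\Op[a\circ S_t];
\end{equation}
see \cite[Chapter 3]{CR} and \cite[Chapter 4]{Fo}. Since the $b_j$ have bounded
degree and $C^1$ coefficients, each beam belongs to $C^1([0,T];\cS(\rd))$.

The operator $U(t)$ is unitary, $U(0)=I$, and for $g\in L^2(\rd)$ the curve
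$U(t)g$ is continuous in $L^2$ and solves the equation in \eqref{cauchy} in the
sense of distributions; see \cite{Ta}. Hence, for
$\psi\in C^1([0,T];\cS(\rd))$,
\[
i\hbar\frac{d}{dt}\la\psi(t),U(t)g\ra=\la(i\hbar\partial_t-\Ha)\psi(t),U(t)g\ra .
\]
Integrating and taking the supremum over $\|g\|=1$ gives Duhamel's inequality
\begin{equation}\label{duhamel}
\|\psi(t)-U(t)\psi(0)\|\le\frac1\hbar\int_0^t
\|(i\hbar\partial_s-\widehat H(s))\psi(s)\|\,ds .
\end{equation}

\subsection{Sums of phase space shifts}
Let $(Z_1,\dots,Z_{2d})=(x,-i\nabla_x)$ be the position and momentum operators.
We measure moments by the norms
\[
\|g\|_{(m)}=\max\big\{\|Z_{j_1}\cdots Z_{j_k}g\|:\ 0\le k\le m,\
1\le j_1,\dots,j_k\le 2d\big\}.
\]

\begin{lemma}\label{sum}
Let $0<\kappa\le1$, and let $E\subset\rdd$ be a finite set with
$|w-w'|_\infty\ge\kappa$ for distinct $w,w'\in E$. For any $g_w\in\cS(\rd)$,
\[
\Big\|\sum_{w\in E}\Tu(w)g_w\Big\|\le\Big(\frac{25}{\kappa}\Big)^{d}
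\Big(\sum_{w\in E}\|g_w\|_{(2d)}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Comparison with an integral gives
$\sum_{n\in\kappa\bZ}|s-n+i|^{-2}\le B:=1+\pi/\kappa$ for all $s\in\bR$.
Therefore, for each $j$ and each finitely supported family
$(u_n)_{n\in\kappa\bZ}$ in $\cS(\rd)$,
\begin{equation}\label{one}
\Big\|\sum_nu_n\Big\|^2\le B\sum_n\|(Z_j-n+i)u_n\|^2 .
\end{equation}
For $j\le d$ this is the Cauchy--Schwarz inequality at each point $x$,
integrated over $\rd$. For $j>d$ it is the same inequality for the Fourier
transforms.

Now let the family be indexed by $n\in\kappa\bZ^{2d}$. Group the terms
according to $n_1$ and apply \eqref{one} with $j=1$. Inside each resulting
norm, group them according to $n_2$ and apply \eqref{one} with $j=2$, and so
on. Each step adds one factor on the left, and we arrive at
\begin{equation}\label{all}
\Big\|\sum_nu_n\Big\|^2\le B^{2d}\sum_n
\big\|(Z_{2d}-n_{2d}+i)\cdots(Z_1-n_1+i)u_n\big\|^2 .
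\end{equation}

Round the coordinates of each $w\in E$ down to multiples of $\kappa$. The
points $n$ so obtained are distinct, so we may take $u_n=\Tu(w)g_w$ for these
$n$, and $u_n=0$ otherwise. We have
\[
(Z_j-n_j+i)\Tu(w)=\Tu(w)(Z_j+\lambda_j),\qquad
|\lambda_j|=|w_j-n_j+i|\le\sqrt2 .
\]
The corresponding norm on the right of \eqref{all} is thus at most
$(1+\sqrt2)^{2d}\|g_w\|_{(2d)}$. Finally, $(1+\sqrt2)^2B\le25/\kappa$.
\end{proof}

\subsection{Weyl operators and moments}

\begin{lemma}\label{psdo}
Let $l,m\ge0$ be integers and let $n$ be the least even integer greater than
$l+d$. If $a$ is smooth and $|\partial^\mu a(X)|\le A(1+|X|)^l$ for
$|\mu|\le m+n$, then
\[
\|\Op[a]g\|_{(m)}\le C_{d,l,m}\,A\,\|g\|_{(m+n)},\qquad g\in\cS(\rd).
\]
\end{lemma}

\begin{proof}
Integration by parts in \eqref{weyl} gives, for any tempered symbol $q$,
\begin{align*}
\Op[X_jq]&=\Op[q]Z_j+\tfrac i2\Op[(J\nabla q)_j],\\
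Z_j\Op[q]&=\Op[q]Z_j+i\Op[(J\nabla q)_j].
\end{align*}
Write $a=(1+|X|^2)^{n/2}q$. The first identity removes the polynomial factor,
by induction on its degree, and the second moves any $Z_j$ to the right. So for
$k\le m$ the operator $Z_{j_1}\cdots Z_{j_k}\Op[a]$ is a fixed linear
combination of operators
\[
\Op[\partial^\mu q]\,Z_{i_1}\cdots Z_{i_s},\qquad|\mu|+s\le m+n .
\]
Here $|\partial^\mu q|\le CA(1+|X|)^{l-n}$, which is square integrable on
$\rdd$. By Plancherel's theorem the kernel of $\Op[\partial^\mu q]$ has $L^2$
norm $(2\pi)^{-d/2}\|\partial^\mu q\|_{L^2}\le CA$, and this bounds the
operator norm.
\end{proof}

By dominated convergence, the same proof shows that $(t,g)\mapsto\Ha g$ is
continuous from $[0,T]\times\cS(\rd)$ to $L^2(\rd)$ for each $\hbar$.

\section{$L^2$ bounds for the parametrix}

From now on all constants are independent of $t$, $z$ and $\hbar$.

\subsection{Preliminary bounds}
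Let $L$ be the supremum of the norms of the matrices $J\nabla^2H(t,X)$ acting
on $(\rdd,|\cdot|_\infty)$. Gronwall's lemma, used forward and backward in time
respectively, gives
\begin{equation}\label{gronwall}
|S_tX|_\infty\le e^{LT}|X|_\infty,\qquad
|z_t-z'_t|_\infty\ge e^{-LT}|z-z'|_\infty .
\end{equation}
By \eqref{cov} we have $Z_j\St=\St\sum_k(S_t)_{jk}Z_k$, whence
\[
\|\St g\|_{(m)}\le e^{mLT}\|g\|_{(m)}.
\]
The symbols in \eqref{rec} are polynomials with bounded coefficients. By Lemma
\ref{psdo} and induction on $j$, every norm $\|b_j\phi_0\|_{(m)}$ is bounded.
Consequently
\begin{equation}\label{vj}
\|v_j(t)\|_{(m)}\le C_m,\qquad 0\le j\le N,\quad m\ge0 .
\end{equation}

\subsection{Evolution of a single coherent state}

\begin{proposition}\label{beam}
We have
\[
\phi_z^{\hbar,N}=W_zv,\qquad
(i\hbar\partial_t-\Ha)\phi_z^{\hbar,N}=\hbar^{(N+3)/2}\,W_z\rho,
\]
where the functions $v,\rho\in\cS(\rd)$ depend on $t,z,\hbar$ and satisfy
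$\|v\|_{(2d)}+\|\rho\|_{(2d)}\le C$.
\end{proposition}

\begin{proof}
For $v=\sum_{j=0}^N\eps^jv_j$ the bound is \eqref{vj}. Define the Taylor
remainders $r_l$, $l\ge2$, by
\[
H(t,z_t+\eps X)=\sum_{k<l}\eps^kH^{(k)}(t,X)+\eps^lr_l(t,X).
\]
The derivatives of $r_l$ of order less than $l$ vanish at $X=0$. For
$|\mu|\ge l$ we have
$\partial^\mu r_l=\eps^{|\mu|-l}(\partial^\mu H)(t,z_t+\eps X)$, which is
bounded by $C_\mu$. Hence
\begin{equation}\label{rl}
|\partial^\mu r_l(t,X)|\le C_{l,\mu}(1+|X|)^l\qquad\text{for all }\mu .
\end{equation}

Explicitly, $W_zg(x)=\eps^{-d/2}e^{i\theta/\hbar}g(y)$, where $y=(x-x_t)/\eps$
and $\theta=\delta+p_t\cdot(x-x_t/2)$. Since
$\partial_t\theta=-H(t,z_t)+\eps\,\dot p_t\cdot y$, Hamilton's equations give
\[
i\hbar\,(\partial_tW_z)=W_z\Op[H^{(0)}+\eps H^{(1)}].
\]
An affine change of variables in \eqref{weyl} gives
$\Ha W_z=W_z\Op[H(t,z_t+\eps X)]$. Subtracting, we find
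\begin{equation}\label{moving}
(i\hbar\partial_t-\Ha)(W_zv)=\eps^2\,W_z\big(i\partial_t-\Op[r_2]\big)v .
\end{equation}

By \eqref{cov}, the recursion \eqref{rec} says that
$i\partial_tv_j=\sum_{k=0}^{j}\Op[H^{(j-k+2)}]v_k$. Collecting the terms which
contain the same $v_k$, we obtain
\[
i\partial_tv=\sum_{k=0}^N\eps^k\Op\Big[\sum_{s=0}^{N-k}\eps^sH^{(s+2)}\Big]v_k
=\sum_{k=0}^N\eps^k\Op\big[r_2-\eps^{N+1-k}r_{N+3-k}\big]v_k .
\]
So the right-hand side of \eqref{moving} is $\eps^{N+3}W_z\rho$, with
\[
\rho=-\sum_{k=0}^N\Op[r_{N+3-k}]v_k .
\]
Lemma \ref{psdo}, \eqref{rl} and \eqref{vj} give $\|\rho\|_{(2d)}\le C$. As
$m=2d$ and $l\le N+3$ here, only derivatives of $H$ of order at most $N+3d+5$
are involved.
\end{proof}

\subsection{Summing the beams: proof of Theorem \ref{main}}
We first allow arbitrary coefficients.

\begin{theorem}\label{coeff}
For $c\in\ell^2(h^{1/2}\Lambda)$, the series
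$\psi=\sum_zc_z\phi_z^{\hbar,N}$ converges unconditionally in
$C([0,T];L^2(\rd))$, and for all $t\in[0,T]$,
\begin{align}
\|\psi(t)\|&\le C\|c\|_{\ell^2},\label{c1}\\
\|(i\hbar\partial_t-\Ha)\psi(t)\|&\le C\hbar^{(N+3)/2}\|c\|_{\ell^2},\label{c2}\\
\|\psi(t)-U(t)\psi(0)\|&\le Ct\,\hbar^{(N+1)/2}\|c\|_{\ell^2}.\label{c3}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{scale}, $W_z(t)=e^{i\delta(t,z)/\hbar}\Me\Tu(z_t/\eps)$. By
\eqref{gronwall}, the points $z_t/\eps$, $z\in h^{1/2}\Lambda$, are at distance
at least $e^{-LT}\sqrt{2\pi}\min(\alpha,\beta)$ from each other. Lemma
\ref{sum} therefore gives, for finite sums,
\begin{equation}\label{synth}
\Big\|\sum_zW_z(t)g_z\Big\|\le C\Big(\sum_z\|g_z\|_{(2d)}^2\Big)^{1/2}.
\end{equation}
If $c$ is finitely supported, \eqref{c1} and \eqref{c2} follow from
\eqref{synth} and Proposition \ref{beam}, and then \eqref{c3} follows from
\eqref{duhamel}.

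For general $c$, these bounds show that the series for $\psi$ and the series
$R=\sum_zc_z(i\hbar\partial_t-\Ha)\phi_z^{\hbar,N}$ both converge
unconditionally in $C([0,T];L^2(\rd))$. For $g\in\cS(\rd)$, the identity
\[
i\hbar\frac{d}{dt}\la\psi,g\ra=\la\psi,\Ha g\ra+\la R,g\ra
\]
holds for the partial sums, and its right-hand side converges uniformly in $t$.
Thus $(i\hbar\partial_t-\Ha)\psi=R$ in $\cS'(\rd)$ for every $t$, and the three
estimates pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\Th(z)\gamma^h=W_z(0)\widehat M_{(2\pi)^{-1/2}}\gamma$. So
\eqref{synth} at $t=0$ yields
$\|\sum_zc_z\Th(z)\gamma^h\|\le C\|c\|_{\ell^2}$ for finitely supported $c$,
and by duality
\[
\sum_z|c_z(f)|^2\le C^2\|f\|^2 .
\]
Apply Theorem \ref{coeff} with $c_z=c_z(f)$. Then $\psi(t)=U^{(N)}(t)f$, and
$\psi(0)=f$ by \eqref{expansion}. The estimates \eqref{c1}--\eqref{c3} become
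\eqref{m1}--\eqref{m3}.
\end{proof}

\begin{remark}\label{nonlinear}
Let $A=\{z:|c_z(f)|>\eta\}$ for a threshold $\eta\ge0$. Apply Theorem
\ref{coeff} to the coefficients with $z\in A$, and \eqref{c1} at $t=0$ to the
remaining ones. Since $U(t)$ is unitary, this gives the estimates of
\cite[Theorem 1.2]{BBCN} for the nonlinear parametrix
$\sum_{z\in A}c_z(f)\phi_z^{\hbar,N}$.
\end{remark}

\end{document}
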